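\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\def\RR{\mathbb R}\def\CC{\mathbb C}\def\kk{\mathbf k}
\def\gen{\mathfrak g}\def\hen{\mathfrak h}\def\aen{\mathfrak a}
\def\cen{\mathfrak c}\def\oen{\mathfrak o}
\def\Pc{\mathcal P}\def\Dc{\mathcal D}\def\Ec{\mathcal E}
\def\Kc{\mathcal K}\def\Mc{\mathcal M}\def\Sc{\mathcal S}
\def\Uc{\mathcal U}\def\Vc{\mathcal V}
\def\on{\operatorname}\def\ol{\overline}\def\wt{\widetilde}\def\wh{\widehat}
\def\Hom{\on{Hom}}\def\End{\on{End}}\def\Aff{\on{Aff}}
\def\Conv{\on{Conv}}\def\Ker{\on{Ker}}
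\def\vC{{\overrightarrow C}{}}\def\oP{{\ol\Pc}}
\def\eps{\varepsilon}\def\lra{\longrightarrow}
\def\<{\langle}\def\>{\rangle}
\def\pf{\noindent{\sl Proof:} }
\def\step#1{\medskip\noindent{\bf #1}}

\title{Algebra of the infrared: universality in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\addtocounter{section}{-1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Universality Theorem of Kapranov, Kontsevich and Soibelman \cite{KKS}. We extend it from the plane to $\RR^d$, and from $L_\infty$-algebras to $E_d$-algebras.

\medskip

Starting from the web formalism of Gaiotto, Moore and Witten \cite{GMW}, the paper \cite{KKS} attaches to a finite set $A\subset\RR^d$ an $L_\infty$-algebra $\gen$, with one summand for each convex polytope on vertices from $A$. When a point $\infty$ is added, the polytopes containing it span another $L_\infty$-algebra $\gen_\infty$. There is an $L_\infty$-morphism $\Psi$ from $\gen$ to the deformation complex of $\gen_\infty$. For $d=2$ the algebra $\gen_\infty$ comes from a triangular associative algebra $R$, and the theorem identifies $\gen$, via $\Psi$, with the directed Hochschild complex of $R$. It is conjectured in \cite[\S 15]{KKS} that in any dimension $\gen$ is an $E_d$-algebra, $\gen_\infty$ is an $E_{d-1}$-algebra, and universality holds as an equivalence of $E_d$-algebras.

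We prove the following, for every $d\geq 2$, any number of points and any system of coefficients $(N_\sigma)$.
\begin{enumerate}
\item[(1)] The deformation complex of $\gen_\infty$ has a directed subcomplex, graded by volume, and $\Psi$ is a quasi-isomorphism onto its positive part. The remaining cohomology is that of $\bigoplus_\sigma\End(N_\sigma)$ (Theorem \ref{thm:L}).
\item[(2)] The algebra $\gen$ refines to an $E_d$-algebra which does not depend on $\infty$. The algebra $\gen_\infty$ refines to an $E_{d-1}$-algebra $R$, and $\gen$ acts on $R$ through the Swiss cheese operad (Theorem \ref{thm:lift}).
\item[(3)] The directed Hochschild complex of $R$ is an $E_d$-algebra, universal among those acting on $R$ in a directed way. The quasi-isomorphism in (1) refines to one of $E_d$-algebras (Theorem \ref{thm:E}).
\end{enumerate}
The meaning of ``directed'' is a real issue for $d\geq3$. The inputs of a directed cochain must project to a \emph{regular} subdivision in $\RR^{d-1}$. If all subdivisions are allowed, then (1) is false (Example \ref{ex:sch}).

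\medskip

To our knowledge, universality was previously known only in dimension two: by \cite{KKS}, and by Li \cite{Li1} for polygons mapping to an elliptic curve. An $E_d$-refinement of $\gen$ was announced by Kapranov and Soibelman in 2016; see the account in \cite{Li2}. For trivial coefficients, Li \cite{Li2} constructed an action of Fulton--MacPherson chains on $\gen$ when $|A|\leq 3d$, leaving $\gen_\infty$ and the mixed operations open. He also observed that formality always provides an abstract refinement with zero product. So the mere existence of refinements says little. The content of (2) and (3) is their compatibility with the action, which determines the structure on the Hochschild complex.

We assume general position and the factorization property on which the definition of $\gen$ rests. The latter is not automatic, as pointed out in \cite{KSS}, but it holds generically. As in \cite[\S 7]{KKS}, homotopy algebras are understood in Koszul dual form, as differentials on free algebras. The $E_d$-structure on the Hochschild complex is \emph{defined} by a universal property modelled on that of Kontsevich \cite{Ko}. We do not compare it with the other constructions in the literature, such as \cite{Fra,Th}.

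\medskip

The text is organized as follows. Sections \ref{sec:rem} and \ref{sec:L} recall the construction of $\gen$, $\gen_\infty$ and $\Psi$ in the language of secondary fans. Section \ref{sec:dir} introduces the directed complex, and Section \ref{sec:univ} computes its cohomology. The computation comes down to the fact that a half-open interval has no cohomology with compact supports.

Section \ref{sec:lift} attaches to each regular subdivision a convex set of configurations of little discs. This gives (2). Section \ref{sec:hoch} constructs the universal action and proves (3).

In Section \ref{sec:wall} we deduce that the $E_d$-algebra $\gen$ does not change across the walls where factorization fails. It is therefore defined, up to equivalence, for every $A$ in general position. Section \ref{sec:ext} treats more general coefficients, including the bimodules of \cite{KKS}. Section \ref{sec:further} lists what remains open.

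\section{Reminder on secondary fans.}\label{sec:rem}

General references are \cite[Ch.~7]{GKZ} and \cite[\S\S 1, 6]{KKS}. We fix a field $\kk$ of characteristic $0$ and $d\geq 2$. Points of $\RR^d$ are written $(y,t)$, with $y\in\RR^{d-1}$ and $t$ the vertical coordinate.

Let $A\subset\RR^d$ be finite, $|A|>d$, and let $\wt A=A\cup\{\infty\}$, where $\infty$ is the point at infinity in the upward direction. Let $\Aff$ be the space of affine functions on $\RR^d$. For $\ell\in\Aff$ put $\ell(\infty)=\partial\ell/\partial t$. We assume \emph{general position}: any $d+1$ elements of $\wt A$ give independent functionals on $\Aff$.

A \emph{polytope} is a $d$-dimensional convex hull $Q$ of a subset of $\wt A$. Adding $\infty$ to a convex set means adding the upward rays from all its points. We call $Q$ \emph{infinite} if $\infty\in Q$, and \emph{finite} otherwise. Proper faces of $Q$ are simplices containing no points of $\wt A$ other than their vertices. Put
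\[
A_Q=\wt A\cap Q,\qquad V_Q=\RR^{A_Q}/\Aff .
\]

A \emph{subdivision} $\Pc=\{Q_\nu\}$ of $Q$ is a decomposition into polytopes, called \emph{cells}, which meet along common faces. Its \emph{walls} are the facets shared by two cells. Let $L_\Pc$ be the space of continuous functions on $Q$ which are affine on each cell, modulo $\Aff$. Such a function has the same vertical slope on all infinite cells. So $L_\Pc$ is identified with the kernel of the restriction map
\[
r_\Pc: V_Q\lra\bigoplus_\nu V_{Q_\nu}.
\]
For a wall $w$ and $f\in L_\Pc$ let $\beta_w(f)$ be the jump of the normal derivative of $f$, counted positively for a convex break. Let $C_\Pc\subset L_\Pc$ be the cone where all $\beta_w>0$. The subdivision is \emph{regular} if $C_\Pc\neq\emptyset$, and \emph{coarse} if $C_\Pc$ is a ray. For any $\Pc$, the inequalities $\beta_w\geq0$ define a pointed cone. Its relatively open faces are the cones $C_{\Pc_1}$, where $\Pc_1$ is regular and refined by $\Pc$.

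\begin{Defi}
We call $\wt A$ \emph{generic} if it is in general position and $r_\Pc$ is surjective for every regular subdivision $\Pc$ of every polytope.
\end{Defi}

This is the factorization property of \cite{KKS}, for geometric faces of secondary polytopes. See \cite[\S5.2]{KSS} and \cite[\S2]{Li2} for a discussion.

\begin{lem}\label{lem:fact}
Let $\wt A$ be generic, let $\Pc=\{Q_\nu\}$ be regular, and let $\Pc'$ be obtained by subdividing each $Q_\nu$ by some $\Pc_\nu$. Then $L_{\Pc'}/L_\Pc=\bigoplus L_{\Pc_\nu}$, and $\Pc'$ is regular if and only if all $\Pc_\nu$ are. In that case $C_\Pc$ is a facet of $C_{\Pc'}$ if and only if one $\Pc_\nu$ is coarse and the others are trivial.
\end{lem}

\pf Proper faces of the $Q_\nu$ cannot be subdivided. So $\Pc'$ is a subdivision, and $L_{\Pc'}=r_\Pc^{-1}(\bigoplus L_{\Pc_\nu})$. Surjectivity gives the formula. If $f\in C_\Pc$ and $r_\Pc(g)\in\prod C_{\Pc_\nu}$, then $f+sg\in C_{\Pc'}$ for small $s>0$. The converse follows by restriction, and the last claim by counting dimensions. \qed

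\medskip

The next statement is in essence a case of Whiteley's results on lifting generic pictures \cite{Wh}. We include a direct argument.

\begin{prop}\label{prop:gen}
The set $\wt A$ is generic for all $A$ in a dense Zariski open set of configurations.
\end{prop}

\pf For each family $(A_\nu)$ of distinct subsets of $\wt A$, consider the map
\[
M:\RR^{\wt A}\oplus\bigoplus_\nu\Aff\lra\bigoplus_\nu\RR^{A_\nu},\qquad (\psi,(\ell_\nu))\mapsto(\psi(a)-\ell_\nu(a))_{a\in A_\nu}.
\]
Impose general position, and require each of these finitely many maps to have the largest rank it attains as $A$ varies. Let $\Pc$ be regular and $A_\nu=A_{Q_\nu}$. We must show that $M$ is onto. The annihilator $\Omega$ of its image consists of the arrays $(\omega_{\nu a})$ with
\[
\sum_\nu\omega_{\nu a}=0\ \text{ for all }a,\qquad
\sum_a\omega_{\nu a}\,\ell(a)=0\ \text{ for all }\nu\text{ and all }\ell\in\Aff .
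\]
Take a function $f$ representing an element of $C_\Pc$. Its affine pieces $\ell_\nu$ are distinct and give a vector $v\in\Ker M$. For $\omega\in\Omega$ put $m_a=\sum_\nu\omega_{\nu a}\ell_\nu\in\Aff$.

Since the rank is locally constant, $v$ extends to a smooth family of kernel vectors when a point $a\in A$ moves. Differentiating and pairing with $\omega$, we get $\nabla m_a=0$. Also $m_a(a)=f(a)\sum_\nu\omega_{\nu a}=0$. So $m_a=0$ for $a\in A$. The second equation gives $\sum_a\ell(a)m_a=0$, and taking $\ell=t$ we get $m_\infty=0$.

It follows that $(\ell_\nu(q)\omega_{\nu a})\in\Omega$ for every $q\in\RR^d$. Choose $q$ with all $\ell_\nu(q)$ distinct. Then $\Omega$ is invariant under a diagonal operator whose eigenspaces are indexed by $\nu$. So it is spanned by arrays supported at a single $\nu$. These vanish by the first equation. \qed

\medskip

From now on $\wt A$ is generic.

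\section{The $L_\infty$-algebras and the morphism $\Psi$.}\label{sec:L}

For a real vector space $V$ let $o(V)=H^\bullet_c(V,\kk)$ be its orientation line, placed in degree $\dim V$. An exact sequence $0\to V'\to V\to V''\to0$ gives an isomorphism $\wedge:o(V')\otimes o(V'')\to o(V)$, transitive in flags. So for a regular subdivision $\Pc=\{Q_\nu\}$ of $Q$ we have
\begin{equation}\label{eq:or}
\Hom\Bigl(\bigotimes_\nu o(V_{Q_\nu}),\,o(V_Q)\Bigr)=o(L_\Pc).
\end{equation}
Suppose $\Pc'$ is obtained from $\Pc$ by a regular subdivision $\Pc''$ of one cell. Under \eqref{eq:or}, substitution of multilinear maps becomes $\wedge:o(L_\Pc)\otimes o(L_{\Pc''})\to o(L_{\Pc'})$. Substitution therefore defines a pre-Lie product $\circ$ on
\[
\oen=\bigoplus_\Pc o(L_\Pc),
\]
the sum over the regular subdivisions, with at least two cells, of all polytopes.

Let $\mu\in\oen^1$ be the sum of the orientations of the rays $C_\Pc$, for $\Pc$ coarse. Then $\mu\circ\mu=0$. Indeed, by Lemma \ref{lem:fact} a term of $\mu\circ\mu$ corresponds to a two-dimensional cone together with one of its two boundary rays, and the two rays give opposite orientations.

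A \emph{system of coefficients} assigns a finite-dimensional complex $N_\sigma$ to each $(d-1)$-simplex $\sigma$ on vertices from $A$. Let $N_Q$ be the tensor product of the $N_\sigma$ over the lower facets of $Q$ and of the $N_\sigma^*$ over its upper facets. Vertical facets contribute nothing. Contraction along the walls of $\Pc$ gives chain maps $\gamma_\Pc:\bigotimes N_{Q_\nu}\to N_Q$, transitive under refinement. Put
\[
W_Q=N_Q\otimes o(V_Q),\qquad
\gen=\bigoplus_{Q\text{ finite}}W_Q[-1],\qquad
\gen_\infty=\bigoplus_{Q\text{ infinite}}W_Q[-1].
\]
The components of $\mu$, multiplied by the $\gamma_\Pc$, make $\gen\oplus\gen_\infty$ an $L_\infty$-algebra, with subalgebra $\gen$ and ideal $\gen_\infty$. These are the geometric algebras of \cite{KKS}. We write $\partial$ for differentials induced by those of the underlying complexes.

Let $\mu_\infty$ be the $L_\infty$-structure of $\gen_\infty$. Its deformation complex is the dg-Lie algebra
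\[
C=\prod_{n\geq1}\Hom\bigl(S^n(\gen_\infty[1]),\gen_\infty[1]\bigr),\qquad
\delta f=\partial f+\mu_\infty\circ f-(-1)^{|f|}f\circ\mu_\infty .
\]
The coarse subdivisions of infinite polytopes with $m\geq1$ finite cells give the components $\Psi_m$ of an $L_\infty$-morphism $\Psi:\gen\to C$; see \cite[\S7]{KKS}.

Finally, the dg-Lie algebra $\aen=\bigoplus_\sigma\End(N_\sigma)$ acts on each $N_Q$, and the $\gamma_\Pc$ are equivariant. So $\aen$ acts on $\gen\oplus\gen_\infty$ by strict derivations, and $\Psi$ extends to an $L_\infty$-morphism $\Psi^+:\aen\ltimes\gen\to C$.

\section{Shadows and the directed complex.}\label{sec:dir}

The projection $(y,t)\mapsto y$ maps $A$ bijectively to a set $\ol A\subset\RR^{d-1}$ in general position. Let $h:\ol A\to\RR$ be the height. The image of a polytope is called its \emph{shadow}. The notions of \S\ref{sec:rem} apply to $\ol A$, without a point at infinity, and we mark them by a bar.

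For a triangulation $T$ of a shadow, let $h_T$ be the piecewise affine function equal to $h$ at the vertices. We identify the simplices of $T$ with those of the graph of $h_T$, and put $N_T=\bigotimes_{\sigma\in T}N_\sigma$. By general position, $\beta_w(h_T)\neq0$ for every wall $w$ of $T$. We call $T$ \emph{convex} if all these numbers are positive, and \emph{concave} if all are negative. A single simplex is both.

\begin{lem}\label{lem:sh}
(a) The infinite polytopes are the epigraphs $Q_T$ of the $h_T$, for $T$ convex. Subdivisions $\Pc$ of $Q_T$ into infinite cells correspond to subdivisions $\oP$ of its shadow refined by $T$. Moreover, $L_\Pc=L_\oP$ and $C_\Pc=C_\oP$.

(b) Taking the upper and lower boundaries $(\partial_+Q,\partial_-Q)$ identifies finite polytopes with pairs formed by a concave and a convex triangulation of the same shadow, other than the pairs $(\sigma,\sigma)$.

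(c) In a regular subdivision of an infinite polytope, the shadows of the infinite cells form a regular subdivision.

(d) The set $\ol A$ is generic, so Lemma \ref{lem:fact} holds for shadows.
\end{lem}

\pf (a) The description of the polytopes and subdivisions is clear. After subtracting a multiple of $t$, a function in $L_\Pc$ depends only on $y$.

(b) A finite polytope has no vertical facets, so it gives such a pair. Conversely, let $T$ be concave and $T'$ convex. The function $h_T-h_{T'}$ is concave. It vanishes on the boundary of the shadow, whose faces cannot be subdivided. Either it is positive in the interior, and the two graphs bound a polytope, or it is zero, and $T=T'$ is one simplex.

(c) Restrict a convex function to a high horizontal hyperplane.

(d) Let $\oP=\{\ol Q_i\}$ be a regular subdivision of $\ol Q$, and $f\in C_\oP$. Let $B$ and $B_i$ be the sets of points of $A$ over $\ol Q$ and $\ol Q_i$. Lift $B\cup\{\infty\}$ by the values $f(y)$ at $(y,t)\in B$ and $0$ at $\infty$. The lower hull of this lift defines a regular subdivision $\Pc$ of $Q=\Conv(B\cup\{\infty\})$, and the $Q_i=\Conv(B_i\cup\{\infty\})$ are among its cells. Normalizing the value at $\infty$ to be $0$ identifies $V_Q$ with $V_{\ol Q}$ and $V_{Q_i}$ with $V_{\ol Q_i}$. So $r_\oP$ is the composite of $r_\Pc$ with a projection, and is surjective. \qed

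\medskip

We write $W_T$ for $W_{Q_T}$.

\begin{Defi}\label{def:dir}
A \emph{directed triple} $(\oP,T,T')$ consists of a regular subdivision $\oP=\{\ol Q_i\}$ of a shadow $\ol Q$, a triangulation $T$ refining $\oP$ whose restrictions $T_i$ to the cells are convex, and a convex triangulation $T'$ of $\ol Q$. Its \emph{weight} is $\int_{\ol Q}(h_T-h_{T'})\,dy$. The \emph{directed complex} is
\[
\vC=\bigoplus_{(\oP,T,T')}H(\oP,T,T')\subset C,\qquad
H(\oP,T,T')=\Hom\Bigl(\bigotimes_iW_{T_i},\,W_{T'}\Bigr).
\]
Its part of positive weight is denoted $\vC_+$.
\end{Defi}

By Lemma \ref{lem:sh}(d), $\vC$ is closed under $\circ$, and weights add. By (a), it contains $\mu_\infty$, in weight $0$. So $\vC$ is a weight graded dg-Lie subalgebra of $C$. By (c), $\Psi^+$ takes values in $\vC$. It preserves weights, if $\aen$ is given weight $0$ and $W_Q$ is given weight $\on{Vol}(Q)$ for $Q$ finite.

For $d=2$ every subdivision of a segment is regular, and its cells come in a unique order. In this case $\vC$ is the complex $\vC^{\geq1}(R,R)[1]$ of \cite[\S12]{KKS}.

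\section{The universality theorem: $L_\infty$-version.}\label{sec:univ}

\begin{thm}\label{thm:L}
For every $d\geq2$, the morphism $\Psi^+:\aen\ltimes\gen\to\vC$ is a quasi-isomorphism. In particular, $\Psi:\gen\to\vC_+$ is a quasi-isomorphism, the weight $0$ part of $\vC$ is quasi-isomorphic to $\aen$, and the parts of negative weight are exact.
\end{thm}

\begin{rem}
The summand $\aen$ is absent from the statement in \cite[\S12]{KKS}, but it is needed already for $d=2$, where it is spanned by polygons with two sides. For trivial coefficients $\gen$ lies in degrees $\geq1$, while rescaling an edge gives a nonzero class in $H^0(\vC)$. The positive weight part is also the target used in \cite{Li1}.
\end{rem}

\noindent{\sl Proof of the theorem:} Step A follows the filtration argument of \cite{KKS}. Steps B and C replace its planar combinatorics.

\step{A. Filtration by the size of the shadow.}
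Give $\vC$ the finite decreasing filtration by $\on{Vol}(\ol Q)$. The term $\mu_\infty\circ f$ of $\delta f$ adds cells outside the shadow, so it disappears in $\on{gr}\vC$. The term $f\circ\mu_\infty$ subdivides one cell of $\oP$ and changes neither $T$ nor $T'$. Hence $\on{gr}\vC$ is the direct sum of the complexes
\[
B(T,T')=\bigoplus_{\oP}H(\oP,T,T'),
\]
where $T$ is any triangulation of a shadow and $T'$ is a convex one.

\step{B. Interpretation of $B(T,T')$ via cones.}
The function $h_T$ is convex on the cells of $\oP$ if and only if no wall $w$ of $T$ with $\beta_w(h_T)<0$ is interior to a cell. So the cones $C_\oP$, for the $\oP$ occurring in $B(T,T')$, form a cell decomposition of the locally closed set
\[
Y_T=\bigl\{f\in L_T:\ \beta_w(f)\geq0\text{ if }\beta_w(h_T)>0,\ \ \beta_w(f)>0\text{ if }\beta_w(h_T)<0\bigr\}.
\]
Let $V_T$ be the space of functions on the set of points of $A$ lying on or above the graph of $h_T$, modulo affine functions of $y$. For convex $T$ this is $V_{Q_T}$. For each $\oP$ as above the sequence
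\[
0\lra L_\oP\lra V_T\lra\bigoplus_iV_{T_i}\lra0
\]
is exact. For surjectivity, extend functions from the smaller sets to $\ol A\cap\ol Q_i$ and apply Lemma \ref{lem:sh}(d). Therefore
\[
H(\oP,T,T')=\Hom\bigl(N_T\otimes o(V_T),W_{T'}\bigr)\otimes o(L_\oP).
\]

By Lemmas \ref{lem:fact} and \ref{lem:sh}, the components of $f\mapsto f\circ\mu_\infty$ go from $\oP$ to $\oP{}'$ exactly when $C_\oP$ is a facet of $C_{\oP{}'}$. By transitivity of $\wedge$, such a component is the product with the inward normal direction, $o(L_\oP)\to o(L_{\oP{}'})$. Up to the Koszul sign, this is the cellular coboundary. We obtain
\begin{equation}\label{eq:block}
B(T,T')\simeq\Hom\bigl(N_T\otimes o(V_T),W_{T'}\bigr)\otimes C^\bullet_c(Y_T),
\end{equation}
where $C_c^\bullet$ is the cellular complex computing cohomology with compact supports.

\step{C. Only concave $T$ contribute.}
The next argument is a form of the visibility argument behind line shellings \cite{BM}.

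\begin{lem}\label{lem:vis}
If $T$ is concave, then $Y_T$ is the single nonempty open cone $C_T$. Otherwise $H^\bullet_c(Y_T,\kk)=0$.
\end{lem}

\pf If $T$ is concave, then $Y_T=C_T$ by definition, and $-h_T\in C_T$.

Otherwise, project $Y_T$ to $L_T/\RR h_T$. On a line $f+sh_T$, a wall with $\beta_w(h_T)>0$ imposes a condition $s\geq s_w$, and a wall with $\beta_w(h_T)<0$ imposes a condition $s<s_w$. There is at least one wall of the first kind. So every fiber is empty or has the form $[s_0,s_1)$ with $s_1\leq+\infty$. All fibers have $H_c^\bullet=0$. By base change, the direct image with compact supports of the constant sheaf is zero. \qed

\medskip

By Lemma \ref{lem:sh}(b), the only $B(T,T')$ which can fail to be exact are the $B(\sigma,\sigma)$ and the $B(\partial_+Q,\partial_-Q)$, for $Q$ finite. Each consists of the single summand with $\oP=T$.

\step{D. The leading term of $\Psi^+$.}
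Filter $\aen\oplus\gen$ by the volume of the shadow as well. An element of $\End(N_\sigma)$ acts on all $W_T$ with $\sigma\in T$. The term with the smallest shadow is $T=\sigma$, and it identifies $\End(N_\sigma)$ with $B(\sigma,\sigma)$.

Let $Q$ be finite. On $W_Q$, the map $\Psi_1$ is a sum over the coarse subdivisions of infinite polytopes $Q'$ having $Q$ as their only finite cell. The shadow of $Q'$ contains that of $Q$, so $\Psi_1$ respects the filtrations.

Suppose the two shadows are equal. No infinite cell can lie under $Q$, so $Q'=Q_{\partial_-Q}$, and the lower boundaries of the infinite cells make up $T=\partial_+Q$. As $T$ is concave, these cells are the vertical prisms over its simplices. The subdivision so described is indeed coarse. A piecewise affine function vanishing on $Q$ is determined by its value $c$ at $\infty$, and equals $c\cdot\max(0,t-h_T(y))$. For $c>0$ this function is convex and breaks along every wall.

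The corresponding $\gamma_\Pc$ is the evaluation map for $N_Q=\Hom(N_{\partial_+Q},N_{\partial_-Q})$. So $\on{gr}\Psi_1$ maps $W_Q[-1]$ isomorphically onto $B(\partial_+Q,\partial_-Q)$. Together with Step C, this shows that $\on{gr}\Psi^+_1$ is a quasi-isomorphism. Hence so is $\Psi_1^+$. \qed

\medskip

Dropping the word ``regular'' from Definition \ref{def:dir} gives a larger dg-Lie algebra $\vC^{\,\mathrm{all}}$, equal to $\vC$ for $d=2$. For $d=3$ the theorem fails for it. The reason is a triangulation on which monotone flipping gets stuck, as in \cite{ES}.

\begin{ex}\label{ex:sch}
Take trivial coefficients. In $\RR^3=\CC\times\RR$ consider the seven points
\[
a_k=(4\zeta^k,0),\quad b_k=(e^{i\theta}\zeta^k,-1)\quad(k\in\mathbb Z/3,\ \zeta=e^{2\pi i/3}),\qquad c=(0,-M),
\]
with $\theta\neq0$ small and $M$ large. All conditions below are open, so we may perturb the points to be generic.

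Let $T$ be the triangulation of the triangle $a_0a_1a_2$ with walls $b_kb_{k+1}$, $a_kb_k$ and $a_kb_{k+1}$. The quadrilaterals $a_ka_{k+1}b_{k+1}b_k$ are not planar. So, by symmetry, for one of the two signs of $\theta$ the function $h_T$ is concave across all three diagonals $a_kb_{k+1}$.

Erasing $b_kb_{k+1}$ or $a_kb_k$ creates an angle greater than $\pi$ at $b_k$. A convex cell containing this angle has $b_k$ in its interior, so the diagonal $a_{k-1}b_k$ is erased too. Hence $T$ has no proper coarsening with $h_T$ convex on the cells. Since $T$ is not concave, Lemma \ref{lem:vis} shows that $T$ is not regular.

Let $T'$ consist of the triangles $ca_ka_{k+1}$. The line $H(T,T,T')\subset\vC^{\,\mathrm{all}}$ has positive weight for large $M$. It consists of cocycles, since its inputs are simplices and its shadow is maximal. No coboundary has a component in it: a term $g\circ\mu_\infty$ would require a coarsening of $T$ as above, and a term $\mu_\infty\circ g$ would require a common triangle of $T$ and $T'$. Nor does $\Psi_1$ have a component in it, since $T$ is not regular. So $\gen\to\vC^{\,\mathrm{all}}_+$ is not surjective on cohomology.
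\end{ex}

\section{Refinement to $E_d$- and $E_{d-1}$-algebras.}\label{sec:lift}

\step{A. Conventions.}
Let $\Dc_n(m)$ be the space of $m$ disjoint closed numbered discs inside the open unit $n$-disc. We write $C_\bullet$ for normalized singular chains, placed in degrees $\leq0$. Let $\Ec_n$ be the dg-operad with $\Ec_n(1)=\kk$ and $\Ec_n(m)=C_\bullet(\Dc_n(m))$ for $m\geq2$. Let $\eps:\Ec_n(m)\to\kk$ be the augmentation. For a complex $\hen$ and a right $\Ec_n$-module $\Mc$ put
\[
\Mc\<\hen\>=\prod_{m\geq1}\Hom\bigl(\hen[1]^{\otimes m},\Mc(m)\bigr)^{S_m}.
\]
An element $b\in(\Ec_n\otimes\hen[1])\<\hen\>$ can be substituted into one argument of $\alpha\in\Mc\<\hen\>$, giving $\alpha\circ b$. An element $\phi\in(\Ec_n\otimes\hen[1])\<\hen'\>$ of degree $0$ can be substituted into all arguments, giving $\phi^*\alpha\in\Mc\<\hen'\>$.

\begin{Defi}
An \emph{$E_n$-structure} on $\hen$ is an element $b\in(\Ec_n\otimes\hen[1])\<\hen\>$ of degree $1$, with components of arity $\geq2$, such that $\partial b+b\circ b=0$. It \emph{refines} the $L_\infty$-structure $\eps(b)$. It gives each $\Mc\<\hen\>$ the differential $D\alpha=\partial\alpha-(-1)^{|\alpha|}\alpha\circ b$.

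A \emph{morphism} $(\hen',b')\to(\hen,b)$ is an element $\phi$ as above such that $\partial\phi-\phi\circ b'+\phi^*b=0$, that is, such that $\phi^*$ commutes with $D$. It is a \emph{quasi-isomorphism} if its arity one part is.
\end{Defi}

For finite-dimensional $\hen$, such a $b$ is a differential on the completed free $\Ec_n$-algebra on $\hen^*[-1]$, lifting the Chevalley--Eilenberg differential. The operad $E_n$ is Koszul dual to itself up to an $n$-fold shift \cite{GJ,Fre}. So $b$ makes $\hen[1-n]$ a non-unital $E_n$-algebra up to homotopy, with underlying $L_\infty$-algebra $\hen$. This justifies the terminology and is not used in the proofs.

We also need the Swiss cheese spaces $\Sc(m,n)$, $n\geq1$, of \cite{Vo}. A point of $\Sc(m,n)$ consists of $m$ discs and $n$ half-discs, closed and disjoint, in $\{x\in\RR^d:|x|<1,\ x_d\leq0\}$. The half-discs are centered on the hyperplane $x_d=0$, and the discs do not meet it. Thus $\Sc(0,n)=\Dc_{d-1}(n)$.

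\step{B. Convex sets of discs.}
The gradients of a function $f\in C_\Pc$ form a configuration of points indexed by the cells. For $d=2$ these are the vertices of a web \cite[\S13]{KKS}. We thicken these configurations as follows.

Choose a finite set $\ol S\subset\RR^{d-1}$ meeting the interior of every shadow. Choose a finite set $S\subset\RR^d$ which meets the interior of every polytope and contains $\ol S\times\{t_0\}$ for some $t_0>\max h$.

Let $\Pc=\{Q_\nu\}$ be a regular subdivision of $Q$. Consider configurations $(U_\nu)$ with a disc for each finite cell and a half-disc for each infinite cell. They lie in a space $\Dc_d(m)$ if $Q$ is finite, and in a space $\Sc(m,n)$ otherwise. Let $X_\Pc$ be the set of those for which, whenever $\nu\neq\nu'$,
\begin{equation}\label{eq:mono}
\<x-x',\,q-q'\>>0\quad\text{for all }\ x\in U_\nu,\ x'\in U_{\nu'},\ q\in S\cap\on{Int}Q_\nu,\ q'\in S\cap\on{Int}Q_{\nu'}.
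\end{equation}
For a regular subdivision $\oP$ of a shadow, define $X_\oP\subset\Dc_{d-1}(n)$ in the same way, using $\ol S$.

\begin{lem}\label{lem:X}
(a) The sets $X_\Pc$ and $X_\oP$ are nonempty and convex.

(b) If $\Pc'$ is obtained from $\Pc$ by a regular subdivision $\Pc''$ of one cell, then insertion maps $X_\Pc\times X_{\Pc''}$ into $X_{\Pc'}$. The same holds for shadows.

(c) If $Q$ is infinite and $\oP$ is formed by the shadows of the infinite cells, then forgetting the discs maps $X_\Pc$ into $X_\oP$.
\end{lem}

\pf (a) Write a point of $U_\nu$ as $c_\nu+r_\nu u$, with $u$ in the standard disc or half-disc. For fixed $u$ and $u'$, the inequality \eqref{eq:mono} is linear in the centers and radii. It implies disjointness. The conditions of lying inside the big disc or half-disc are convex too.

Let $f\in C_\Pc$ have affine pieces $\ell_\nu$. If $Q$ is infinite, normalize $f(\infty)=0$. Then the gradient $x_\nu=\nabla\ell_\nu$ has last coordinate zero for infinite cells and negative for finite cells. For $q,q'$ as in \eqref{eq:mono},
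\[
\<x_\nu-x_{\nu'},q-q'\>=(\ell_\nu-\ell_{\nu'})(q)-(\ell_\nu-\ell_{\nu'})(q')>0 .
\]
After scaling $f$ down, small discs and half-discs around the $x_\nu$ give a point of $X_\Pc$. The proof for $X_\oP$ is the same.

(b) For two cells of $\Pc''$, the inequality is invariant under translations and dilations. For the other pairs, insertion only shrinks the sets over which $x$ and $q$ range.

(c) Take $x,x'$ in the hyperplane $x_d=0$ and $q,q'\in\ol S\times\{t_0\}$. \qed

\step{C. Lifting of $\mu$.}
By Lemma \ref{lem:X}, the space
\[
\wh\oen=\bigoplus_\Pc C_\bullet(X_\Pc)\otimes o(L_\Pc)
\]
is a dg-pre-Lie algebra, and the augmentation $\eps:\wh\oen\to\oen$ is a surjective quasi-isomorphism. Both algebras are positively graded by the number of cells minus one.

\begin{thm}\label{thm:lift}
There is $\wh\mu\in\wh\oen^1$ with $\eps(\wh\mu)=\mu$ and $\partial\wh\mu+\wh\mu\circ\wh\mu=0$. It is unique up to gauge transformations from $\Ker\eps$. Multiplying its components by the $\gamma_\Pc$, we obtain:
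\begin{enumerate}
\item[(1)] from subdivisions of finite polytopes, an $E_d$-structure $b$ refining $\gen$, independent of $\infty$ and $S$ up to isomorphism;
\item[(2)] from subdivisions with only infinite cells, an $E_{d-1}$-structure $\wh\mu_\infty$ refining $\gen_\infty$, which we denote by $R$;
\item[(3)] from the remaining subdivisions, a family $\alpha$ of operations with values in chains on the $\Sc(m,n)$, satisfying
\begin{equation}\label{eq:act}
\partial\alpha+[\wh\mu_\infty,\alpha]+\alpha\circ b+\alpha\circ\alpha=0 .
\end{equation}
\end{enumerate}
\end{thm}

\pf Suppose the components with fewer than $n$ cells have been found. Choose any lift of the $n$-cell part of $\mu$. Let $F=\partial\wh\mu+\wh\mu\circ\wh\mu$. Its $n$-cell part lies in $\Ker\eps$, and it is a cycle because $\partial F+[\wh\mu,F]=0$. Since $\Ker\eps$ is exact, the lift can be corrected to remove this part.

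If two solutions agree below $n$ cells, the $n$-cell part of their difference is a cycle in $\Ker\eps$. So it is a boundary, and is removed by a gauge transformation. This proves uniqueness.

Splitting the equation by the types of cells gives (1)--(3). The equation for $b$ involves only subdivisions of finite polytopes, and the uniqueness argument applies to it alone. Finally, a solution for a set $S$ is also one for any admissible subset of $S$, so two choices can be compared through their union. \qed

\section{The universality theorem: $E_d$-version.}\label{sec:hoch}

\step{A. Directed actions.}
The Hochschild complex of $R$, shifted and without its arity $0$ term, is the dg-Lie algebra
\[
C(R)=\prod_{n\geq1}\Hom\bigl(\gen_\infty[1]^{\otimes n},\,C_\bullet(\Dc_{d-1}(n))\otimes\gen_\infty[1]\bigr)^{S_n}
\]
with differential $\partial+[\wh\mu_\infty,-]$.

For $m\geq0$, let $\Sc_\oP(m)$ be the space of Swiss cheese configurations with $m$ discs whose half-discs are labelled by the cells of $\oP$ and form a point of $X_\oP$. Put
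\[
\Kc(m)=\bigoplus_{(\oP,T,T')}C_\bullet(\Sc_\oP(m))\otimes H(\oP,T,T').
\]
By Lemma \ref{lem:X}(b), insertion into half-discs gives pre-Lie products $\Kc(m)\otimes\Kc(m')\to\Kc(m+m')$. By Lemma \ref{lem:X}(c), $\wh\mu_\infty\in\Kc(0)$. We give $\Kc(m)$ the differential $\partial+[\wh\mu_\infty,-]$, and from now on denote it simply by $\partial$. Insertion into discs makes $\Kc$ a right $\Ec_d$-module, compatibly with the products.

\begin{Defi}
The \emph{directed Hochschild complex} of $R$ is $\vC(R)=\Kc(0)\subset C(R)$. A \emph{directed action} of an $E_d$-algebra $\hen$ on $R$ is an element $\alpha\in\Kc\<\hen\>$ of degree $1$ such that $D\alpha+\frac12[\alpha,\alpha]=0$.
\end{Defi}

The augmentation $\vC(R)\to\vC$ is a quasi-isomorphism of dg-Lie algebras. To see this, filter by the number of inputs and use that the $X_\oP$ are contractible.

Forgetting the discs gives maps $\Kc(m)\to\vC(R)$, which we again denote by $\eps$. They are compatible with the products and with $\eps:\Ec_d(m)\to\kk$. So a directed action $\alpha$ has an underlying $L_\infty$-morphism $\eps(\alpha):\hen\to\vC(R)$. For finite-dimensional $\hen$, an action amounts to a differential on the free Swiss cheese algebra generated by $\hen^*[-1]$ and $\gen_\infty^*[-1]$. This is the analog of the description of $L_\infty$-actions in \cite[\S7]{KKS}.

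\begin{lem}\label{lem:K}
(a) The map $\eps:\Kc(1)\to\vC(R)$ is a surjective quasi-isomorphism.

(b) The insertion map $\Kc(1)\otimes\Ec_d(m)\to\Kc(m)$ is a quasi-isomorphism for all $m\geq1$.
\end{lem}

\pf For a configuration $\rho$ of half-discs, let $\Omega_\rho$ be its complement in the open lower half-ball. This is the region between the graphs of two continuous functions on the open unit $(d-1)$-disc. So the $\Omega_\rho$ form a trivial bundle whose fiber is an open ball.

Shrinking discs to their centers, we see that $\Sc_\oP(m)$ is homotopy equivalent to the product of $X_\oP$ and the configuration space of $m$ points in a ball. In particular, $\Sc_\oP(1)\to X_\oP$ is a homotopy equivalence, and it has a continuous section. For $m\geq2$, the map $\Sc_\oP(1)\times\Dc_d(m)\to\Sc_\oP(m)$ is a homotopy equivalence, because it is induced on configuration spaces by an embedding of a ball into $\Omega_\rho$.

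The term $[\wh\mu_\infty,-]$ increases the number of half-discs. Filtering by this number gives both claims. \qed

\step{B. The universal action.}
The following is a directed, Koszul dual analog of Kontsevich's characterization of the Hochschild complex \cite{Ko}, which was proved in \cite{Th}.

\begin{prop}\label{prop:univ}
Let $\cen=\vC(R)$.

(a) There are an $E_d$-structure $b$ refining the dg-Lie algebra $\cen$ and a directed action $\alpha$ of $(\cen,b)$ on $R$ with $\eps(\alpha)=\on{Id}$.

(b) For every directed action $\alpha'$ of an $E_d$-algebra $(\hen,b')$, there is a morphism $\phi:(\hen,b')\to(\cen,b)$ such that $\eps(\phi)=\eps(\alpha')$ and $\phi^*\alpha$ is gauge equivalent to $\alpha'$.

(c) The pair $(b,\alpha)$ is unique up to isomorphism and gauge equivalence.

The same holds with $\Kc$ and $\cen$ replaced by their parts $\Kc_+$ and $\vC_+(R)$ of positive weight.
\end{prop}

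\pf Choose a chain section $s:\cen\to\Kc(1)$ of $\eps$. By Lemma \ref{lem:K}, it induces $S_m$-equivariant quasi-isomorphisms $\cen\otimes\Ec_d(m)\to\Kc(m)$. They commute with the surjections $\eps$ onto $\cen$, so they restrict to quasi-isomorphisms of the kernels.

Regard $s$ as a map of degree $1$ on $\cen[1]$. For a complex $\hen$, let $Z_m(\hen)$ consist of the pairs $(u,v)$ of arity $m$ elements of $(\Ec_d\otimes\cen[1])\<\hen\>$ and $\Kc\<\hen\>$ annihilated by $\eps$. Give it the differential
\begin{equation}\label{eq:cone}
(u,v)\longmapsto(\partial u,\ \partial v+s\circ u).
\end{equation}
This complex is obtained by applying $\Hom(\hen[1]^{\otimes m},-)^{S_m}$ to the cone of a quasi-isomorphism. As $\on{char}\kk=0$, it is exact.

(a) Put $\alpha_1=s$. Choose the other components of $b$ and $\alpha$ to be any lifts of the prescribed values of $\eps(b)$ and $\eps(\alpha)$. The errors
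\[
F=\partial b+b\circ b,\qquad G=D\alpha+\tfrac12[\alpha,\alpha]
\]
are annihilated by $\eps$. They satisfy
\[
\partial F+[b,F]=0,\qquad DG+[\alpha,G]=D^2\alpha=-\alpha\circ F .
\]
Suppose $F$ and $G$ vanish in arities $<m$, where $m\geq2$. In arity $m$ these identities read $\partial F_m=0$ and $\partial G_m+s\circ F_m=0$. So $(F_m,G_m)$ is a cocycle in $Z_m(\cen)$. Adding $(u,v)\in Z_m(\cen)$ to $(b_m,\alpha_m)$ changes it by \eqref{eq:cone} and does not affect lower arities. By exactness we can make it zero, and we continue by induction.

(b) We look for $\phi$ with $\eps(\phi)=\eps(\alpha')$, and for $\xi\in\Kc\<\hen\>^0$ with $\eps(\xi)=0$, such that
\[
F=\partial\phi-\phi\circ b'+\phi^*b,\qquad G=\phi^*\alpha-e^\xi\cdot\alpha'
\]
vanish. Here $e^\xi\cdot\alpha'=\alpha'-D\xi+\cdots$ is the gauge action, which converges because arities add. Start from any lift $\phi$ and $\xi=0$. Then $\eps(F)=0$, since $\eps(\alpha')$ is an $L_\infty$-morphism, and $\eps(G)=0$.

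Suppose $F$ and $G$ vanish in arities $<m$. The operator $\Delta=D\phi^*-\phi^*D$ substitutes $F$ into one argument and $\phi$ into the others, with the Koszul sign. Apply $D\Delta+\Delta D=0$ to the identity map of $\cen[1]$, viewed as an element of arity one. We get $DF=\Delta b$. Since $b$ has arity $\geq2$, this gives $\partial F_m=0$.

Further,
\[
D\phi^*\alpha+\tfrac12[\phi^*\alpha,\phi^*\alpha]=\Delta\alpha,
\]
and the arity $m$ part of $\Delta\alpha$ is $-s\circ F_m$. The element $e^\xi\cdot\alpha'$ satisfies the Maurer--Cartan equation. Subtracting the two equations gives $\partial G_m+s\circ F_m=0$. So $(F_m,G_m)$ is a cocycle in $Z_m(\hen)$. Adding $(u,v)$ to $(\phi_m,\xi_m)$ changes it by \eqref{eq:cone}, and we conclude as before.

(c) Apply (b) to a second solution of (a). The resulting $\phi$ is the identity in arity one, so it is invertible.

We have used only Lemma \ref{lem:K}, which holds weight by weight. This proves the last assertion. \qed

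\medskip

We give $\vC(R)$ and $\vC_+(R)$ these $E_d$-structures. Their definition uses $R$ and the sets $X_\oP$, but not the algebra $\gen$.

\step{C. The main result.}

\begin{thm}\label{thm:E}
For every $d\geq2$, the $E_d$-algebra $\gen$ of Theorem \ref{thm:lift} has a directed action on the $E_{d-1}$-algebra $R$. This action is induced, up to gauge equivalence, by a quasi-isomorphism of $E_d$-algebras
\[
\wh\Psi:\gen\lra\vC_+(R).
\]
The underlying $L_\infty$-morphism of $\wh\Psi$, followed by the augmentation $\vC_+(R)\to\vC_+$, is $\Psi$.
\end{thm}

\pf Consider the family $\alpha$ of Theorem \ref{thm:lift}(3). By Lemmas \ref{lem:sh}(c) and \ref{lem:X}(c), it is an element of $\Kc\<\gen\>$. The weight of a component is the total volume of its finite cells, so $\alpha\in\Kc_+\<\gen\>$. Equation \eqref{eq:act} says that $\alpha$ is a directed action.

Proposition \ref{prop:univ}(b) now gives an $E_d$-morphism $\wh\Psi$ with $\eps(\wh\Psi)=\eps(\alpha)$. Since $\wh\mu$ lifts $\mu$, the composite of $\eps(\alpha)$ with the augmentation is $\Psi$. The augmentation is a quasi-isomorphism, and so is $\Psi$ by Theorem \ref{thm:L}. Hence so is $\wh\Psi$. \qed

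\medskip

Thus every $E_d$-algebra acting on $R$ in a directed way, with positive weights, maps to an $E_d$-algebra quasi-isomorphic to that of convex polytopes.

\section{Invariance under exceptional wall-crossing.}\label{sec:wall}

Let $\Uc$ be the space of configurations of $|A|$ numbered points in general position in $\RR^d$. By Proposition \ref{prop:gen}, there is a dense Zariski open set $\Vc\subset\Uc$ on which $\wt A$ is generic for each of the $d$ coordinate directions taken as vertical. The regular subdivisions, and with them the operations of $\gen$, can change within a connected component of $\Uc$. For $d=2$ this is the exceptional wall-crossing of \cite{GMW}; see also \cite[\S5.2]{KSS}.

We regard the coefficients as attached to oriented simplices, with $N_\sigma^*$ for the opposite orientation, and keep them fixed as the points move.

\begin{cor}
If $A,A'\in\Vc$ lie in the same connected component of $\Uc$, then $\gen_A$ and $\gen_{A'}$ are connected by a chain of quasi-isomorphisms of $E_d$-algebras.
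\end{cor}

\pf Cover a path from $A$ to $A'$ by open coordinate boxes contained in $\Uc$. Since $\Vc$ is dense, we may assume that $A$ and $A'$ lie in one box. Choose $A''$ in this box so that, for every $k$, replacing the first $k$ coordinates of all points of $A$ or of $A'$ by those of $A''$ gives a configuration in $\Vc$. These are nonempty Zariski open conditions on $A''$. We are reduced to the case where $A$ and $A'$ differ in only one coordinate, which we take as vertical.

Now $A$ and $A'$ have the same projection $\ol A$, and corresponding $d$-simplices have the same orientations. So they have the same convex and concave triangulations, the same spaces $V_T$, the same $\mu_\infty$, and the same sets $X_\oP$.

The two elements $\wh\mu_\infty$ are lifts of $\mu_\infty$ with chains in the $X_\oP$. By the uniqueness argument of Theorem \ref{thm:lift}, they are gauge equivalent. The gauge transformation identifies the two systems $\Kc$, and hence the two $E_d$-algebras of Proposition \ref{prop:univ}.

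Finally, use the heights of $A$ to define weights for both configurations. All the maps remain homogeneous, and each summand of $\gen_{A'}$ still has positive weight, namely the volume of the corresponding polytope for $A$. So the proof of Theorem \ref{thm:E} maps both $\gen_A$ and $\gen_{A'}$ quasi-isomorphically to the same $E_d$-algebra. \qed

\medskip

In particular, for any $A\in\Uc$, all small perturbations of $A$ lying in $\Vc$ give the same $E_d$-algebra up to equivalence.

\section{Extended coefficients.}\label{sec:ext}

In Theorems \ref{thm:L}, \ref{thm:lift} and \ref{thm:E}, the coefficients enter only through the complexes $\Hom(N_T,N_{T'})$. This suggests the following generality.

\begin{Defi}
An \emph{extended system of coefficients} consists of:
\begin{enumerate}
\item[(1)] For each shadow $\ol Q$, a dg-category whose objects are the triangulations of $\ol Q$. We denote its Hom-complexes by $N(T,T')$.
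\item[(2)] For each subdivision $\{\ol Q_i\}$ of $\ol Q$, a dg-functor from the tensor product of the categories of the $\ol Q_i$ to that of $\ol Q$, given on objects by union.
\end{enumerate}
These \emph{gluing functors} must be transitive under refinement, and equal to the identity for trivial subdivisions.
\end{Defi}

\begin{ex}
Let $d=2$, and take dg-algebras $S_i$ and $(S_i,S_j)$-bimodules $N_{ij}$, as in \cite[\S10]{KKS}. For a triangulation $T=(i_0<\dots<i_m)$ let $N_T=N_{i_0i_1}\otimes_{S_{i_1}}\cdots\otimes_{S_{i_{m-1}}}N_{i_{m-1}i_m}$. Let $N(T,T')$ be the complex of bimodule maps $N_T\to N_{T'}$. No finiteness or duality is required.

The summand of a polygon $Q$ is then built from $N(\partial_+Q,\partial_-Q)$. This is the form in which it enters the proof in \cite[\S12]{KKS}, and it corresponds to the intertwiner spaces of \cite{KSS}.
\end{ex}

For an extended system put $N_Q=N(\partial_+Q,\partial_-Q)$ for $Q$ finite, and
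\[
\aen=\bigoplus_\sigma N(\sigma,\sigma),\qquad
H(\oP,T,T')=N(T,T')\otimes\Hom\Bigl(\bigotimes_io(V_{T_i}),\,o(V_{T'})\Bigr).
\]
The algebra $R$ is now given by its structure element in the directed complex. Directed operations are composed by gluing with identity morphisms and composing in the categories.

\begin{prop}
Theorems \ref{thm:L}, \ref{thm:lift} and \ref{thm:E} hold for extended systems of coefficients.
\end{prop}

\pf We have to define the maps $\gamma_\Pc$. Let $\Pc$ be a regular subdivision of $Q$, with finite cells $Q_1,\dots,Q_m$. Let $T_0$ be $\partial_+Q$ if $Q$ is finite, and the union of the lower boundaries of the infinite cells otherwise.

If one finite cell lies on top of another along a wall, then a function from $C_\Pc$ has larger vertical slope on the upper one. So the cells can be numbered with upper ones first. Replacing $\partial_+Q_j$ by $\partial_-Q_j$ for $j=1,\dots,m$ gives triangulations $T_0,T_1,\dots,T_m=\partial_-Q$. Gluing with the identities of the other simplices maps $N_{Q_j}$ to $N(T_{j-1},T_j)$. Composition then gives
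\[
\gamma_\Pc:\bigotimes_jN_{Q_j}\lra N(T_0,\partial_-Q).
\]

Two admissible numberings are related by transpositions of consecutive cells whose upper boundaries both lie in the current triangulation. The shadows of such cells have disjoint interiors, so the two morphisms commute by functoriality of gluing. Hence $\gamma_\Pc$ is well defined. To check transitivity, number the subcells of each cell consecutively, beginning with those of the infinite cells.

The algebra $\aen$ acts on each object $T$ by gluing with identities, and on $N(T,T')$ by commutators. The $\gamma_\Pc$ are equivariant. In \eqref{eq:block}, the factor $\Hom(N_T,N_{T'})$ is replaced by $N(T,T')$. In Step D of \S\ref{sec:univ}, the map $\gamma_\Pc$ is the identity of $N_Q$. The other arguments use no further properties of the coefficients. \qed

\section{Directions for further work.}\label{sec:further}

\noindent{\bf 1. Other models.} We expect the structure of Proposition \ref{prop:univ} to be compatible with the $E_d$-structure on the tangent complex of an $E_{d-1}$-algebra constructed by Francis \cite{Fra}. We have not proved this. Nor do we construct strict actions of Fulton--MacPherson chains, as in \cite{Li2}.

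\step{2. Coherent coefficients.} It is proposed in \cite[\S15]{KKS} to attach $E_p$-algebras to simplices of higher codimension. Such data should give a homotopy coherent version of the systems of \S\ref{sec:ext}. Only the strict version is treated here.

\step{3. Oriented matroids.} For $d=2$ the directed complex depends only on the oriented matroid of $\wt A$, as noted in \cite{KKS}. For $d\geq3$, Section \ref{sec:wall} gives invariance of $\gen$ on each connected component of a realization space. We do not know whether different components give equivalent algebras.

\end{document}
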